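\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}{\rm P}}
\newcommand{\BP}{{\rm BP}}
\newcommand{\MU}{{\rm MU}}
\newcommand{\MSO}{{\rm MSO}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{{\rm id}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Bordism of elementary abelian groups via a twisted cap product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hanke's theorem that, for odd $p$, the reduced oriented bordism of $B(\Z/p)^n$ is canonically a direct sum of suspensions of tensor powers of that of $B\Z/p$, and is generated by products of lens spaces.

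The splitting is the cap product with a product of $n$ classes of degree one, in a cohomology theory built from Drinfeld level structures. The solution of the Conner--Floyd conjecture is not used, and comes out as a by-product.

The same argument decomposes the Brown--Peterson homology for $p=2$, as conjectured by Hanke.
\end{abstract}

\maketitle

\section{Overview}

The study of free actions of a finite group $G$ on closed oriented manifolds up to bordism, that is, of the module $\Omega^{SO}_*(BG)$, goes back to Conner and Floyd \cite{CF}. Let $p$ be an odd prime and write $B=B\Z/p$, so that $B^n$ classifies $(\Z/p)^n$. In rank one, the point and the lens spaces $L^{2m+1}\to B$ are generators. Successive ranks are linked by Landweber's exact sequence \cite{L}
\begin{equation}\label{Land}
0\to \Omega^{SO}_*(B^{n-1})\otimes\Omega^{SO}_*(B)\to\Omega^{SO}_*(B^n)\to
\Tor\big(\Omega^{SO}_*(B^{n-1}),\Omega^{SO}_*(B)\big)_{*-1}\to0,
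\end{equation}
with $\otimes$ and $\Tor$ taken over $\Omega_*^{SO}$. After the solution of the Conner--Floyd conjecture by Ravenel and Wilson \cite{RW}, see also \cite{Mi}, Johnson and Wilson \cite{JW} determined the middle term up to a filtration. Hanke \cite{H} solved the remaining extension problem and found generators.

\begin{thm}[Hanke]\label{split}
For odd $p$ the sequence \eqref{Land} has a preferred $\Omega^{SO}_*$-linear splitting, and $\widetilde\Omega^{SO}_*(B^n)$ is canonically a direct sum of suspensions of tensor powers of $\widetilde\Omega^{SO}_*(B)$.
\end{thm}

\begin{thm}[Hanke]\label{generated}
For odd $p$ the $\Omega^{SO}_*$-module $\Omega^{SO}_*(B^n)$ is generated by the classes
\[
L^{2m_1+1}\times\cdots\times L^{2m_k+1}\longrightarrow B^k\xrightarrow{B\phi}B^n ,
\]
where $0\le k\le n$ and $\phi:(\Z/p)^k\to(\Z/p)^n$ is a homomorphism.
\end{thm}

We reprove these results, in the precise form given in Section \ref{results}. The central problem is to retract the bordism of $B^n$ onto the $n$-th tensor power of the reduced bordism of $B$. In \cite{H} the classes coming from proper subgroups are shown to form a complement to this tensor power. That proof is an induction interlocked with the structure theorem, and it relies on \cite{JW} and on the theorem of Ravenel and Wilson about $\BP_*(K(\Z/p,n))$. We use neither of these, and instead write the retraction down:
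\[
y\longmapsto \pm\,\pi_*(s_1\cdots s_n\cap y).
\]
Here $\pi:B^n\to(\CP^\infty)^n$ is the standard map, a tower of $n$ circle bundles. The formula is read in a multiplicative theory $h$ on spaces over $(\CP^\infty)^n$ in which their Euler classes vanish, and $s_j$ is the resulting class of degree one on the $j$-th circle bundle. We obtain $h$ by killing a regular sequence, chosen so that the $h$-homology of $(\CP^\infty)^n$ is exactly the tensor power in question. Apart from standard facts on complex oriented theories, the only input is the existence of a product on the quotient of an even commutative ring spectrum by one element \cite{EKMM,S1}.

Several ingredients are borrowed. The regular sequence comes from Drinfeld's construction of level structures \cite{D}. His rings were applied to the cohomology of elementary abelian groups by Greenlees and Strickland \cite{GS} and by Strickland \cite{S2}, whose rings $A(k)^*$ are the analogues for $\BP\langle n\rangle$ of our $D_k$. Proposition \ref{algebra} is due to Johnson and Wilson, and we include a direct proof. From \cite{H} we take the map $\Gamma_n$, the K\"unneth induction, the comparison of tensor powers by their $v_k$-torsion, and the Vandermonde matrix of Section \ref{lens}. Our class $s_1\cdots s_n$ is modelled on the mod $p$ cohomology class in \cite[Proposition 6.5]{H}. To our knowledge the formula for the retraction and the decomposition for $p=2$ are new.

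\section{Brown--Peterson homology of elementary abelian groups}\label{results}

From now on $p$ is any prime, and $E$ denotes $\BP$, $\MU_{(p)}$ or, if $p$ is odd, $\MSO_{(p)}$. Tensor products are over $E_*$. Put
\[
M_n=\widetilde E_*(B^{\wedge n}),\qquad N=M_1,\qquad N^n=N^{\otimes n},
\]
and let $\Phi_n:N^n\to M_n$ be the cross product. The stable splitting $B_+\simeq S^0\vee B$ makes $M_n$ a direct summand of $E_*(B^n)$, with complement spanned by the images of the proper coordinate subgroups. The \emph{inessential} submodule $K_n\subset M_n$ is the sum of the images of $E_*(BW)$ over all proper subgroups $W<(\Z/p)^n$.

\begin{thm}\label{splitting}
The map $\Phi_n$ has an $E_*$-linear retraction $\Psi_n:M_n\to N^n$. If $p$ is odd, then $M_n=\im\Phi_n\oplus K_n$, and the canonical retraction with kernel $K_n$ is a map of $E_*E$-comodules.
\end{thm}

The module $C=E_*(\CP^\infty)$ is free on the classes $\beta_m=[\CP^m]$, $m\geq 0$. Let $L_k$ be its quotient by $\beta_0$ and all $\beta_m$ with $m\ge p^k$. For $S\subset\{1,\dots,n\}$ put $k(i)=|S\cap[1,i)|$ and
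\[
L_S=\bigotimes_{i\notin S}L_{k(i)},\qquad J_S=N^{|S|}\otimes L_S .
\]
Applying $\pi:B\to\CP^\infty$ to the factors $i\notin S$ and then projecting $C\to L_{k(i)}$ gives a map $\gamma_S:M_n\to M_{|S|}\otimes L_S$. Given retractions $\Psi_k$ of $\Phi_k$, we set $\Gamma_S=(\Psi_{|S|}\otimes\id)\circ\gamma_S$.

\begin{thm}\label{main}
For every prime $p$ and any $E_*$-linear retractions $\Psi_k$, the map
\[
\Gamma_n=(\Gamma_S)_S:M_n\longrightarrow\bigoplus_{S\subset\{1,\dots,n\}}J_S
\]
is an isomorphism. It determines a retraction of the cross product $M_{n-1}\otimes N\to M_n$.
\end{thm}

For odd $p$ and $E=\BP$ these two statements contain Theorems 2.1 and 2.2 and Corollary 2.3 of \cite{H}, with the same maps. The case $p=2$ of Theorem \ref{main} is conjectured at the end of \cite[Section 2]{H}. At that prime we do not claim that $\Psi_n$ is canonical or a comodule map.

For a homomorphism $\phi:(\Z/p)^k\to(\Z/p)^n$ consider
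\[
\theta_\phi:N^k\xrightarrow{\ \times\ }E_*(B^k)\xrightarrow{\ \phi_*\ }E_*(B^n)\longrightarrow M_n ,
\]
and let $M_n^{(k)}$ be the sum of the images of all these maps, for fixed $k$. We also recover \cite[Theorem 2.6]{H}.

\begin{thm}\label{level}
For odd $p$ and $n\geq1$ we have $M_n=\bigoplus_{k=1}^nM_n^{(k)}$. With the canonical retractions, $\Gamma_n$ maps $M_n^{(k)}$ onto $\bigoplus_{|S|=k}J_S$.
\end{thm}

Theorems \ref{split} and \ref{generated} follow by taking $E=\MSO_{(p)}$. Indeed, for $n\ge1$ the module $\widetilde\Omega_*^{SO}(B^{\wedge n})$ is $p$-primary torsion and hence equals $M_n$. The stable splitting of $B^n_+$ into smash powers of $B$ writes \eqref{Land} as a direct sum of sequences with vanishing $\Tor$ term and of reduced K\"unneth sequences. The latter are split by Theorem \ref{main}, applied with the canonical retractions. Each smash power contributes the generators given by Theorem \ref{level}.

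\section{Outline of proof}\label{outline}

We recall some standard facts, see \cite{W}. Let $x\in E^2(\CP^\infty)$ be the complex orientation, $F$ its formal group law and $[p](x)$ the $p$-series. Let $v_k$ be the coefficient of $x^{p^k}$ in $[p](x)$, so that $v_0=p$, and put $I_k=(v_0,\dots,v_{k-1})$. The ring $E_*$ is even, each $E_*/I_k$ is a domain in which $v_k\neq0$, and
\[
[p](x)\equiv v_kx^{p^k}+\text{higher terms}\pmod{I_k}.
\]
Power series in $x$ act on $C$ by cap product, with $x\beta_m=\beta_{m-1}$ and $x\beta_0=0$.

The map $\pi:B\to\CP^\infty$ is a circle bundle with Euler class $[p](x)$. Its Gysin map $\pi^!$ sends $\beta_m$ to the class $z_m$ of $L^{2m+1}$ and identifies $N$ with $C/[p](x)C$. Here and below we suppress evident shifts of degree. For an $E_*$-module $M$ put
\[
\tau(M)=\ker\big([p](x):M\otimes C\to M\otimes C\big)\big/(M\otimes\beta_0),
\]
which is $\Tor(M,N)$. Take the Gysin sequence of $\pi$ for the theory $\widetilde E_*(B^{\wedge(n-1)}\wedge-)$ and remove the summand belonging to the base point of $B$. The result is the K\"unneth sequence
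\begin{equation}\label{kun}
0\to M_{n-1}\otimes N\xrightarrow{\ \times\ }M_n\xrightarrow{(\id\wedge\pi)_*}\tau(M_{n-1})\to0 .
\end{equation}

The proof rests on two statements, established in Sections \ref{prelim} and \ref{cap}.

\begin{prop}[cf.\ {\cite[Theorems 3.2 and 4.1]{JW}}]\label{algebra}
Let $k\ge0$.
\begin{itemize}
\item[(a)] Each element of $N^k$ is killed by a power of $I_k$, and $v_k$ acts injectively on $N^k$.
\item[(b)] The projection $\tau(N^k)\to N^k\otimes L_k$ is an isomorphism.
\end{itemize}
\end{prop}

\begin{thm}\label{retract}
The cross product $N^n\to E_*(B^n)$ has an $E_*$-linear retraction $\psi$. For odd $p$ it vanishes on the image of $E_*(BW)$ for every proper subgroup $W<(\Z/p)^n$.
\end{thm}

Restricting $\psi$ to the summand $M_n$ gives the retraction in Theorem \ref{splitting}. Theorem \ref{main} is now formal. The remaining assertions, which concern generators, are proved in Section \ref{lens}.

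\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $n$, starting from $M_0=N^0=E_*$. Let $S$ and $S'$ denote subsets of $\{1,\dots,n-1\}$, and form $J_S$, $\gamma_S$, $\Gamma_S$ with respect to $n-1$. Then $\Gamma_n$ consists of two maps
\[
\Gamma':M_n\to\bigoplus_S J_S\otimes N,\qquad
\Gamma'':M_n\to\bigoplus_S J_S\otimes L_{|S|}.
\]
The second is the composite
\[
M_n\longrightarrow\tau(M_{n-1})\xrightarrow{\tau(\Gamma_{n-1})}\bigoplus_S\tau(J_S)\longrightarrow\bigoplus_SJ_S\otimes L_{|S|}.
\]
By \eqref{kun}, induction and Proposition \ref{algebra}(b), it is onto with kernel $M_{n-1}\otimes N$. Both assertions will therefore follow if $\Gamma'$ is bijective on $M_{n-1}\otimes N$.

For $k<n$ we know by induction that $\ker\Psi_k$ is a sum of suspensions of modules $N^\ell$ with $\ell<k$. By Proposition \ref{algebra}(a), an element of $M_k$ killed by a power of $I_k$ thus lies in $\im\Phi_k$. Now let $y\in\Gamma_{n-1}^{-1}(J_{S'})$ and $z\in N$, and suppose $k=|S|\le|S'|$. Then $y$ is killed by a power of $I_k$, so $\gamma_S(y)\in\im\Phi_k\otimes L_S$. It follows that the component of $\Gamma'(y\times z)$ in $J_S\otimes N$ is $\Gamma_S(y)\otimes z$. Hence $\Gamma'\circ(\Gamma_{n-1}^{-1}\otimes\id)$ is the identity plus a map which strictly increases $|S|$. Such a map is invertible.
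\end{proof}

\begin{rem}
This proof applies verbatim to the homology of the $n$-th tensor power of the two-term complex $[p](x):C/E_*\beta_0\to C$, where projection onto the cokernel term $N^n$ is a retraction. Comparing the two results gives the chain model of \cite[Theorem 2.4]{H}.
\end{rem}

\section{Preliminaries on $N^k$}\label{prelim}

Let $R_k=E_*[[x_1,\dots,x_k]]$ be the graded power series ring, filtered by the powers of $(x_1,\dots,x_k)$. It acts on $C^k=C^{\otimes k}$, which has the basis $\beta_I=\beta_{i_1}\otimes\cdots\otimes\beta_{i_k}$ and an increasing filtration by $i_1+\cdots+i_k$. We have
\[
N^k=C^k\big/\big([p](x_1),\dots,[p](x_k)\big)C^k .
\]
For $\lambda\in\F_p^k$, with coordinates represented in $\{0,\dots,p-1\}$, put
\[
x_\lambda=[\lambda_1](x_1)+_F\cdots+_F[\lambda_k](x_k).
\]

Call a sequence of homogeneous elements $f_j\in R_j$, $1\le j\le k$, \emph{admissible} if the constant term of $f_j$ is congruent to $v_{j-1}$ modulo $I_{j-1}$ for each $j$. On $\gr R_k$ and $\gr C^k$ the $f_j$ act through their constant terms, which form a regular sequence generating $I_k$. The filtration of $R_k$ is complete, and that of $C^k$ is exhaustive and bounded below. So an admissible sequence is regular on $R_k$ and on $C^k$, the ring $D_k=R_k/(f_1,\dots,f_k)$ is complete and separated, and
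\begin{equation}\label{graded}
\gr D_k=(E_*/I_k)[x_1,\dots,x_k],\qquad
\gr\big(C^k/(f_1,\dots,f_k)C^k\big)=\bigoplus_I(E_*/I_k)\,\beta_I .
\end{equation}
In particular $D_k$ is a domain. The elements $x_\lambda$ are distinct in $D_k$, because their linear terms are.

\begin{lem}\label{drinfeld}
There is an admissible sequence $f_1,f_2,\dots$ such that for every $k$
\[
[p](x_1)=\cdots=[p](x_k)=0\ \text{ in }D_k\qquad\text{and}\qquad N^k=C^k/(f_1,\dots,f_k)C^k .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{drinfeld} and Proposition \ref{algebra}]
Suppose that $f_1,\dots,f_k$ have been found, where $k\geq0$, and put $q=p^k$. Since $[p]$ is an endomorphism of $F$, the $x_\lambda$ are $q$ distinct roots of $[p](x)$ in the complete domain $D_k$. Dividing by one root after another gives
\[
[p](x)=g(x)P(x)\ \text{ in }D_k[[x]],\qquad P(x)=\prod_{\lambda\in\F_p^k}(x-x_\lambda).
\]
Modulo $(x_1,\dots,x_k)$ this reads $[p](x)=g(x)x^q$ over $E_*/I_k$, so the constant term of $g$ reduces to $v_k$. Let $f_{k+1}\in R_{k+1}$ be a homogeneous lift of $g(x_{k+1})$. The extended sequence is admissible, and $[p](x_{k+1})=0$ in $D_{k+1}$.

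Consider the action of $g$ and $P$ on $N^k\otimes C=C^{k+1}/(f_1,\dots,f_k)C^{k+1}$. By regularity $g$ is injective. Moreover $P$ restricts to an isomorphism
\[
N^k\otimes\langle\beta_m: m\ge q\rangle\longrightarrow N^k\otimes C,
\]
because $x^q$ does and $P-x^q$ lowers the filtration of the factor $N^k$. Therefore $[p](x)$ has the same image as $g$ and the same kernel as $P$.

The statement about images says that $N^{k+1}=C^{k+1}/(f_1,\dots,f_{k+1})C^{k+1}$, which completes the induction. The kernel of $P$ is a complement to $N^k\otimes\langle\beta_m:m\ge q\rangle$, so it projects isomorphically onto $N^k\otimes\langle\beta_0,\dots,\beta_{q-1}\rangle$. Dividing by $N^k\otimes\beta_0$ gives Proposition \ref{algebra}(b). Part (a) follows from \eqref{graded}.
\end{proof}

\section{Proof of Theorem \ref{retract}}\label{cap}

The assertions of Theorem \ref{retract} survive base change, and $\BP_*(X)=\BP_*\otimes_{\MU_*}\MU_*(X)$ naturally in $X$. We may thus assume that $E$ is $\MU_{(p)}$ or $\MSO_{(p)}$, and hence a commutative $S$-algebra in the sense of \cite{EKMM}. Let $T=(S^1)^n$, so that $BT=(\CP^\infty)^n$. The function spectrum $R=F(BT_+,E)$ is a commutative $S$-algebra with $\pi_*R=R_n$. We work in the derived category of $R$-modules and use the following general fact.

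\begin{prop}[{\cite[Proposition 3.1]{S1}}]\label{product}
Let $R$ be a commutative $S$-algebra with homotopy in even degrees, and let $f\in\pi_*R$ be a non-zero-divisor. In the derived category of $R$-modules the cofibre $R/f$ has an associative product with two-sided unit $R\to R/f$. If $2$ is invertible in $\pi_*R$, the product can be chosen commutative.
\end{prop}

With the $f_j$ of Lemma \ref{drinfeld} we obtain a ring object
\[
\cD=R/f_1\wedge_R\cdots\wedge_RR/f_n ,
\]
which we take to be commutative if $p$ is odd. For a space $X$ over $BT$, the spectrum $F(X_+,E)$ is a commutative $R$-algebra, and $E\wedge X_+$ is a module over it by the cap product. Define
\[
h^*(X)=\pi_{-*}\big(\cD\wedge_RF(X_+,E)\big),\qquad
h_*(X)=\pi_*\big(\cD\wedge_R(E\wedge X_+)\big),
\]
and similarly for pairs. In $E$-theory, the cup and cap products, the exact sequences of pairs and the Thom isomorphisms of complex bundles all come from natural maps of $R$-modules. Smashing with $\cD$ gives the same structure for $h$, subject to the usual formulas and compatible with the transformation $E\to h$ induced by the unit of $\cD$. For odd $p$ the rings $h^*(X)$ are graded commutative. As $f_1,\dots,f_n$ is regular on $R_n$ and on $C^n$, Lemma \ref{drinfeld} gives
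\begin{equation}\label{base}
h^*(BT)=D_n,\qquad h_*(BT)=N^n ,
\end{equation}
and $E_*(BT)\to h_*(BT)$ sends $\beta_I$ to $z_{i_1}\otimes\cdots\otimes z_{i_n}$.

Let $\rho:Y\to X$ be the circle bundle of a complex line bundle whose Euler class vanishes in $h^*(X)$, and let $U$ be the disc bundle. The Thom class $u\in h^2(U,Y)$ then has the form $u=\delta s$ with $s\in h^1(Y)$. By the Gysin sequence,
\begin{equation}\label{free}
h^*(Y)\text{ is a free }h^*(X)\text{-module on }1\text{ and }s.
\end{equation}
Identify $h_*(U)$ with $h_*(X)$. The Gysin map $\rho^!$ sends $b=u\cap c$ to $\partial c$, where $c\in h_*(U,Y)$. So the boundary formula $\rho_*(s\cap\partial c)=\pm\,\delta s\cap c$ says that
\begin{equation}\label{integrate}
\rho_*(s\cap\rho^!b)=\pm\, b\qquad\text{for }b\in h_*(X),
\end{equation}
with a sign depending at most on the parity of $b$.

\subsection*{The retraction}
Put $X_j=B^j\times(\CP^\infty)^{n-j}$. The map $\pi:B^n\to BT$ is the composite of the circle bundles $\rho_j:X_j\to X_{j-1}$. Their Euler classes $[p](x_j)$ vanish in $D_n$, so we get classes $s_j\in h^1(X_j)$, which we pull back to $B^n$. Define
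\[
\psi:E_*(B^n)\longrightarrow h_*(B^n)\xrightarrow{\ s_1\cdots s_n\cap-\ }h_{*-n}(B^n)\xrightarrow{\ \pi_*\ }h_{*-n}(BT)=N^n .
\]
This map is $E_*$-linear. We have $z_{i_1}\times\cdots\times z_{i_n}=\pm\rho_n^!\cdots\rho_1^!\beta_I$. Applying the projection formula and \eqref{integrate} to $\rho_n,\dots,\rho_1$ in turn, we find
\[
\psi(z_{i_1}\times\cdots\times z_{i_n})=\pm\, z_{i_1}\otimes\cdots\otimes z_{i_n},
\]
with a sign independent of $I$. After adjusting this sign, $\psi$ is the required retraction.

\subsection*{Proper subgroups}
Let $p$ be odd. By the projection formula it suffices to show that $s_1\cdots s_n$ restricts to zero in $h^*(BW)$ when $W<(\Z/p)^n$ has index $p$. Write $W=\ker\lambda$, scaling $\lambda\in\F_p^n$ so that $\lambda_j=1$ for some $j$. Then $W$ is the kernel of the surjection $T\to(S^1)^n$ with components $t_1^{\lambda_1}\cdots t_n^{\lambda_n}$ and $t_i^p$ for $i\ne j$. So $BW\to BT$ is a tower of circle bundles with Euler classes $x_\lambda$ and $[p](x_i)$ for $i\neq j$.

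Since $x_\lambda$ is nonzero in the domain $D_n$, the total space of the first bundle has $h$-cohomology $D_n/(x_\lambda)$, which is even. The other Euler classes vanish. By \eqref{free}, the ring $h^*(BW)$ is generated over $D_n/(x_\lambda)$ by $n-1$ classes of degree one. These anticommute, and they square to zero because $2$ is invertible. Hence every product of $n$ classes of odd degree vanishes in $h^*(BW)$. \qed

\begin{rem}
By \eqref{graded} the annihilator of $z_0\otimes\cdots\otimes z_0\in N^n$ is $I_n$. As $N^n\to E_*(B^n)$ is injective, the same is true of the toral class. This is the Conner--Floyd conjecture, for every prime.
\end{rem}

\section{Calculations with products of lens spaces}\label{lens}

Let $p$ be odd, and let $\Psi_k$ be the restriction of $\psi$ to $M_k$. Since $\psi$ kills the complementary summand of $E_*(B^k)$, Theorem \ref{retract} gives $\Psi_k(K_k)=0$. For $\phi:(\Z/p)^k\to(\Z/p)^n$, let $\phi_S$ be its composite with the projection onto the coordinates in $S$.

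\begin{lem}\label{vanish}
We have $\Gamma_S\theta_\phi=0$ unless $|S|=k$ and $\phi_S$ is bijective.
\end{lem}

\begin{proof}
If $\phi_S$ has proper image $W$, then $\gamma_S\theta_\phi$ factors through $E_*(BW)\otimes C^{n-|S|}$ and takes values in $K_{|S|}\otimes L_S$. If $|S|<k$, then $v_{|S|}$ is locally nilpotent on $N^k$ and injective on $J_S$, so every $E_*$-linear map $N^k\to J_S$ is zero.
\end{proof}

Say that $\phi$ has \emph{type} $S$ if $\phi_S=\id$ and, for each $i\notin S$, the $i$-th coordinate of $\phi$ is a linear form $\lambda(i)$ in the first $k(i)$ variables.

\begin{lem}\label{onto}
The images of $\Gamma_S\theta_\phi$, for $\phi$ of type $S$, span $J_S$.
\end{lem}

\begin{proof}
Let $k=|S|$. Since $x\beta_m=\beta_{m-1}$, the topological basis of $E^*(\CP^\infty)$ dual to the $\beta_m$ has the form $w(x)x^m$ with a unit $w$. Hence for $y\in N^k$
\[
\Gamma_S\theta_\phi(y)=\sum_{(m_i)}\Big(\prod_{i\notin S}w(x_{\lambda(i)})\,x_{\lambda(i)}^{m_i}\Big)y\otimes\bigotimes_{i\notin S}\beta_{m_i},
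\qquad 0<m_i<p^{k(i)}.
\]
It is enough to prove surjectivity when the values $m_i=0$ are included as well. The coefficients then form a square matrix over $R_k$, namely the Kronecker product over $i\notin S$ of the matrices $\big(w(x_\lambda)x_\lambda^m\big)$ with $\lambda\in\F_p^{k(i)}$ and $0\le m<p^{k(i)}$. By Vandermonde's formula its determinant is a unit times a product of differences $x_\lambda-x_\mu$ with $\lambda\ne\mu$.

By \eqref{graded}, such a difference acts on $\gr N^k$ as the transpose of multiplication by a nonzero linear form on $\F_p[x_1,\dots,x_k]$, tensored with $E_*/I_k$. It is therefore surjective on $\gr N^k$, and hence on $N^k$. So the determinant acts surjectively on $N^k$, and the adjugate formula shows that the matrix acts surjectively as well.
\end{proof}

\begin{proof}[Proof of Theorems \ref{level} and \ref{splitting}]
If $\phi$ has type $S$, its first $i$ coordinates involve only the first $|S\cap[1,i]|$ variables. By Lemma \ref{vanish}, $\Gamma_{S'}\theta_\phi\ne0$ then forces
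\[
|S'\cap[1,i]|\le|S\cap[1,i]|\quad\text{for all }i .
\]
These inequalities define a partial order on subsets. Induction along this order, using Lemma \ref{onto}, shows that the images of the $\Gamma_n\theta_\phi$ span $\bigoplus_SJ_S$. Lemma \ref{vanish} also gives $\Gamma_n(M_n^{(k)})\subset\bigoplus_{|S|=k}J_S$. Since $\Gamma_n$ is an isomorphism and $J_\emptyset=0$, Theorem \ref{level} follows.

Finally, $\Psi_n$ is the component of $\Gamma_n$ for $S=\{1,\dots,n\}$, so
\[
\ker\Psi_n=\bigoplus_{k<n}M_n^{(k)}\subset K_n\subset\ker\Psi_n .
\]
Thus $M_n=\im\Phi_n\oplus K_n$, and $\Psi_n$ is independent of all choices made in its construction. As $\Phi_n$ is a comodule map and $K_n$ is a subcomodule, $\Psi_n$ is a comodule map.
\end{proof}

\begin{thebibliography}{EKMM}

\bibitem[CF]{CF} P.~E. Conner and E.~E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem[D]{D} V.~G. Drinfeld, \emph{Elliptic modules}, Math. USSR Sb. \textbf{23} (1974), 561--592.

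\bibitem[EKMM]{EKMM} A.~D. Elmendorf, I.~Kriz, M.~A. Mandell and J.~P. May, \emph{Rings, modules, and algebras in stable homotopy theory}, Math. Surveys Monogr. 47, Amer. Math. Soc., 1997.

\bibitem[GS]{GS} J.~P.~C. Greenlees and N.~P. Strickland, \emph{Varieties and local cohomology for chromatic group cohomology rings}, Topology \textbf{38} (1999), 1093--1139.

\bibitem[H]{H} B.~Hanke, \emph{Bordism of elementary abelian groups via inessential Brown--Peterson homology}, J. Topol. \textbf{9} (2016), 725--746; arXiv:1503.04563.

\bibitem[JW]{JW} D.~C. Johnson and W.~S. Wilson, \emph{The Brown--Peterson homology of elementary $p$-groups}, Amer. J. Math. \textbf{107} (1985), 427--453.

\bibitem[L]{L} P.~S. Landweber, \emph{K\"unneth formulas for bordism theories}, Trans. Amer. Math. Soc. \textbf{121} (1966), 242--256.

\bibitem[Mi]{Mi} S.~A. Mitchell, \emph{A proof of the Conner--Floyd conjecture}, Amer. J. Math. \textbf{106} (1984), 889--891.

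\bibitem[RW]{RW} D.~C. Ravenel and W.~S. Wilson, \emph{The Morava $K$-theories of Eilenberg--MacLane spaces and the Conner--Floyd conjecture}, Amer. J. Math. \textbf{102} (1980), 691--748.

\bibitem[S1]{S1} N.~P. Strickland, \emph{Products on $MU$-modules}, Trans. Amer. Math. Soc. \textbf{351} (1999), 2569--2606; arXiv:math/0011122.

\bibitem[S2]{S2} N.~P. Strickland, \emph{The $BP\langle n\rangle$ cohomology of elementary abelian groups}, J. London Math. Soc. \textbf{61} (2000), 93--109; arXiv:math/0011120.

\bibitem[W]{W} W.~S. Wilson, \emph{Brown--Peterson homology: an introduction and sampler}, CBMS Regional Conf. Ser. in Math. 48, Amer. Math. Soc., 1982.

\end{thebibliography}
\end{document}
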